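# Layered crossing minimization: faster algorithms for two and three layers, and hardness for four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *h-layer graph* is a simple graph whose vertex set $V$ is partitioned into layers $V_1,\dots,V_h$, with every edge joining consecutive layers. A *drawing* is a linear order $<$ (left to right) on each layer. Edges $uv$ and $u'v'$ between the same two layers *cross* if $u<u'$ and $v>v'$. Let $\mathrm{cr}(G)$ be the least number of crossings in a drawing. The problem $h$-LCM asks whether $\mathrm{cr}(G)\le k$ for a given $n$-vertex $h$-layer graph $G$.

**Previous results.** The problem is fixed-parameter tractable in $k+h$ [2], and Kobayashi and Tamaki [4] solved 2-LCM in time $2^{O(k)}+n^{O(1)}$. To my knowledge, the best known bounds are those of Fomin, Golovach, Inamdar, Saurabh and Zehavi [1], shown in the table below. They ask whether the logarithmic factors can be removed and whether three layers can be solved in time $2^{O(\sqrt k\log k)}n^{O(1)}$. Their main open question is the complexity of four layers. For two layers, [4] remarks that the known NP-hardness proofs do not seem to give a reasonable lower bound.

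The lower bound in [1] assumes the Exponential Time Hypothesis, refutations of which have since been announced [5, 6]. We therefore state hardness results as unconditional reductions and draw consequences under the *Satisfiability Hypothesis* (SH) of Stearns and Hunt. By [8], SH is equivalent to the following statement: for no $\varepsilon>0$ can 3-SAT instances of size $s$ (variables plus clauses) be solved in time $2^{O(s^{1-\varepsilon})}$.

| Dependence on $k$ | Previous [1] | This paper |
|---|---|---|
| Algorithm, $h=2$ | $2^{O(\sqrt k\log k)}$ | $2^{O(\sqrt k\log^{3/4}k)}$ |
| Algorithm, $h=3$ | $2^{O(k^{2/3}\log k)}$ | $2^{O(\sqrt k\log k)}$ |
| No $2^{O(k^{1-\varepsilon})}$ under SH | $h\ge5$ | $h\ge4$ |
| No $2^{O(k^{1/2-\varepsilon})}$ under SH | $h\ge4$ (implicit) | $h\ge2$ |

**Theorem 1.** 2-LCM can be solved deterministically in time $2^{O(\sqrt k\log^{3/4}k)}+k^{O(1)}n$.

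**Theorem 2.** 3-LCM can be solved deterministically in time $2^{O(\sqrt k\log k)}+k^{O(1)}n$.

**Theorem 3.** 3-SAT of size $s$ reduces in polynomial time to 4-LCM with $k=O(s\log s)$. Hence, under SH, $h$-LCM has no $2^{O(k^{1-\varepsilon})}n^{O(1)}$ algorithm for any $h\ge4$ and $\varepsilon>0$.

**Theorem 4.** 3-SAT of size $s$ reduces in polynomial time to 2-LCM with $s\log^{O(1)}s$ edges and $k\le s^2\log^{O(1)}s$. Hence, under SH, $h$-LCM has no $2^{O(k^{1/2-\varepsilon})}n^{O(1)}$ algorithm for any $h\ge2$ and $\varepsilon>0$.

Thus, under SH, the optimal power of $k$ in the exponent is exactly $1/2$ for $h=2,3$, and at least $1$ for every $h\ge4$. Theorem 1 reduces the logarithmic factor but does not remove it; time $2^{O(\sqrt k)}n^{O(1)}$ remains open.

The algorithms use two external results.

**Theorem K** ([1, Theorem 4 and Proposition 3], [3]). For $h=3$, and for connected graphs with $h=2$, one can in time $k^{O(1)}n$ either decide an instance or replace it by an equivalent one with $k^{O(1)}$ vertices and no larger budget.

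**Theorem S** ([5, 6], in the form given in [7, Theorem 2.2]). Consider a constraint satisfaction instance with $N$ Boolean variables. Suppose that each constraint reads at most $N^{9/10}$ variables and can be evaluated in time $N^{O(1)}$, and that the scope sizes sum to $O(N)$. Then satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$.

Theorem S comes from recent preprints. Only Theorem 1 depends on it.

**Credit for ideas.** From [1] I take cutting along rarely crossed edges, the classification of components hanging from a cut, the idea of compressing such components, and the use of bundles of leaves as uncrossable edges. Dynamic programming over a precomputed family of small cuts follows the approach of [9]. Encoding feedback arc sets by crossings against a fixed layer goes back to [10, 11]. Three-stage (Clos) routing and fingerprinting modulo primes are classical.

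## 2. A common framework

Logarithms are binary. A path is *vertical* if it has exactly one vertex in each of the layers $i,\dots,j$ and no other vertices. Every other vertex in these layers lies to its left or to its right. We use the following fact throughout.

> If a path within these layers is vertex-disjoint from the vertical path and has vertices on both sides of it, then the two paths cross.

The quantity $\mathrm{cr}$ is additive over components. For $h=2$, discard the components that are caterpillars, which are exactly those with $\mathrm{cr}=0$. Reject if more than $k$ components remain. Otherwise apply Theorem K to each component with each budget up to $k$. For $h=3$, apply Theorem K directly.

It therefore suffices to compute $\mathrm{cr}(G)$, when it is at most $k$, under the following assumptions, which hold in Sections 2–4:
$$G\text{ is connected},\qquad h\le 3,\qquad k\ge2,\qquad 2\le n\le k^{O(1)}.$$

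For $A\subseteq V$, let $E[A]$ be the set of edges inside $A$, and let $\partial A$ be the set of vertices of $A$ with a neighbour outside $A$. A *prefix set* of a drawing is a set that meets each layer in an initial segment. For a prefix set $A$, define:

- $F(A)$, the set containing the last vertex of $A$ in each layer that $A$ meets;
- $X(A)$, the set of edges between $A\setminus F(A)$ and $V\setminus A$.

Then $|\partial A|\le|X(A)|+3$.

### 2.1 States and transitions

A *state* is a pair $(A,\pi)$, where $A\subseteq V$ and $\pi$ orders $\partial A$ within each layer. For $A\subsetneq A'$, put $U=\partial A\cup(A'\setminus A)$, and note that $\partial A'\subseteq U$. A *transition* from $(A,\pi)$ to $(A',\pi')$ is an ordering of $U$ within each layer that begins with $\partial A$ in the order $\pi$ and induces $\pi'$ on $\partial A'$.

Regard $V\setminus A'$ as lying to the right of $A'$. The *cost* of the transition is the number of crossing pairs of edges such that neither edge is in $E[A]$ and at least one is in $E[A']$. This is well defined: one of the two edges lies inside $U$, and the other has its ends in $U\cup(V\setminus A')$.

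**Lemma 1.** A sequence of transitions from $\emptyset$ to $V$ of total cost $c$ yields a drawing with $c$ crossings. Conversely, a drawing with $c$ crossings and a chain of its prefix sets from $\emptyset$ to $V$ yield such a sequence.

*Proof.* At each transition, append $A'\setminus A$ in the given order. By induction, the resulting drawing induces $\pi$ on $\partial A$ at every state. Each crossing pair is counted exactly once, at the first transition in which one of its edges enters $E[\cdot]$. For the converse, use the orders induced by the drawing. ∎

Both algorithms compute a shortest path in a restricted graph of states. By Lemma 1 they never underestimate $\mathrm{cr}(G)$. It remains to ensure that some optimal drawing is represented whenever $\mathrm{cr}(G)\le k$.

### 2.2 Describing a prefix set

*Twins* are vertices in the same layer with the same neighbourhood. A drawing is *sorted* if twins appear in the order of a fixed numbering of $V$. Sorting twins does not change the number of crossings.

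A *branch* of $v\in V_1$ is a component of $G-v$ that has an edge and lies in $V_2\cup V_3$. Branches of $v\in V_3$ are defined symmetrically. Two-layer graphs have no branches.

**Lemma 2.** In a sorted drawing with at most $k$ crossings, every prefix set $A$ can be computed in polynomial time from $G$ and the following data:

1. $F(A)$ and $X(A)$, with the end in $A$ of each edge of $X(A)$ marked;
2. $O(\sqrt k)$ bits and $O(1)$ integers in $[0,n]$;
3. for each $v\in F(A)$, the set of branches of $v$ whose leftmost layer-2 vertex is in $A$.

*Proof.* Assume $A\ne\emptyset$, put $F=F(A)$, and consider a component $C$ of $G-F$. If $C$ contains an edge of $X(A)$, then item 1 determines $C\cap A$ by propagation along the edges of $C$. Otherwise $C$ is contained in $A$ or disjoint from it. There are three cases.

*Single vertices.* These have their neighbourhoods in $F$, so they form $O(1)$ groups of twins. Since the drawing is sorted, one integer per group suffices.

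*Returning components.* Call $C$ returning if it is adjacent to some $v\in F$ and has a vertex in the layer of $v$. Take a shortest path in $G[C\cup\{v\}]$ from $v$ to such a vertex $x$. Either this path has length two, or it ends with a vertical path in $C$ through all three layers. Classify $C$ by $v$, by the set of layers that the path visits, and by whether $x>v$. There are at most 12 classes.

Two paths of one class cross. Say their ends satisfy $x,x'>v$. If the paths are $vyx$ and $vy'x'$ with $y<y'$, then $vy'$ crosses $xy$. If they are longer and $x<x'$, then the second path has vertices on both sides of the vertical path ending at $x$. Hence there are $O(\sqrt k)$ returning components, and we spend one bit on each.

*All other components.* Such a component $C$ has a vertex in layer 2 and, say, one in layer 3. As it is not returning, its only neighbour in $F$ is a vertex $v\in V_1$, and it has no vertex in layer 1. So it is a branch of $v$, and item 3 decides it. ∎

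## 3. Two layers: proof of Theorem 1

We use states only at edges with substantially fewer than $\sqrt k$ crossings. The pieces between these edges are solved by the following lemma.

**Lemma 3.** Consider a two-layer graph with at most $M$ vertices and $M$ edges, nonnegative integer edge weights bounded by $M^{O(1)}$, and at most $M$ constraints of the form $u<u'$. Let a crossing cost the product of the two weights. The minimum cost of a drawing obeying the constraints ($\infty$ if there is none) can be computed in time $2^{O(M\sqrt{\log M})}$.

*Proof.* For each of the polynomially many thresholds, we express "cost at most the threshold" as an instance of Theorem S. A *word* is a group of $\Theta(\log M)$ Boolean variables. Let $g=\lceil M^{1/3}\rceil$. A *list* consists of $g^3$ records of $O(1)$ words each, arranged in $g$ *rows* of $g^2$ consecutive records.

*Checking a rearrangement.* Any rearrangement of a list can be performed by permuting within rows, then within columns, then within rows. To see this, form the bipartite multigraph that joins the source row of each record to its target row. It is $g^2$-regular, so by König's theorem it has a proper edge colouring with $g^2$ colours. Route each record through the column given by its colour.

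Thus two intermediate lists, with one constraint per row or column in each stage, express that one list is a rearrangement of another. Sortedness is expressed by constraints on consecutive records.

*Encoding the drawing.* Give each vertex $u$ a word $p(u)$, and order each layer by the key $(p(u),\text{number of }u)$. Each precedence constraint reads two words. Create a list with one record $(x,y,\mu)$ per edge, constrained to hold the keys of its two ends and its weight. Pad it with records of weight zero.

Let $R$ be this list sorted by $(x,y)$, with $i$-th record $(x_i,y_i,\mu_i)$. Let $R'$ be the list of records $(y_i,i,\mu_i)$ sorted by $(y_i,i)$. For $i<j$, the corresponding edges cross exactly when $y_i>y_j$, that is, when $j$ precedes $i$ in $R'$.

*Adding up the cost.* Split the crossing pairs into three kinds.

- Pairs in the same row of $R$. One constraint per row ties their cost to a subtotal word.
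- Pairs in the same row of $R'$ but in different rows of $R$. Again one constraint per row suffices, because each record carries its index $i$.
- The remaining pairs. Let $W_{ab}$ be a word holding the total weight of the records in row $a$ of $R$ and row $b$ of $R'$. One constraint per row $b$ of $R'$ verifies $W_{1b},\dots,W_{gb}$. These pairs cost $\sum_{a<a',\,b>b'}W_{ab}W_{a'b'}$.

A final constraint reads these $g^2+2g$ words and compares the total with the threshold.

Every constraint reads $O(g^2)$ words, and all scopes together contain $O(g^3)$ words. There are $N=\Theta(M\log M)$ Boolean variables. So for large $M$, Theorem S applies and gives time $2^{O(M\sqrt{\log M})}$. Bounded $M$ is handled by brute force. ∎

*Proof of Theorem 1.* Put $w=\lceil\sqrt k/\log^{1/4}k\rceil$, and consider a sorted optimal drawing with at most $k$ crossings. Call an edge *light* if it is crossed at most $w$ times. At most $2k/w$ edges are not light.

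Take a maximal set $e_1,\dots,e_t$ of pairwise noncrossing light edges, listed from left to right. Let $A_i$ be the prefix set whose last vertices are the ends of $e_i$. Put $A_0=\emptyset$ and $A_{t+1}=V$, omitting the latter if $A_t=V$. For $1\le i\le t$, the set $X(A_i)$ consists of the edges crossing $e_i$, so it has size at most $w$.

Consider an edge of $E[A_{i+1}]\setminus E[A_i]$ other than $e_{i+1}$. Either it crosses $e_i$, or it crosses none of $e_1,\dots,e_t$ and so is not light, by maximality. Every vertex of $A_{i+1}\setminus A_i$ lies in $\partial A_{i+1}$ or on an edge of $E[A_{i+1}]\setminus E[A_i]$. Hence consecutive sets $A\subset A'$ of the chain satisfy
$$|A'\setminus A|+|E[A']\setminus E[A]|=O(k/w+w).\tag{1}$$

The algorithm decodes all descriptions from Lemma 2 with $|X(A)|\le w$. It keeps the sets with $|\partial A|\le w+3$ and equips them with all orders $\pi$. This gives $2^{O(w\log k+\sqrt k)}$ states. For each pair of states satisfying (1), it finds a cheapest transition as follows.

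Take the graph on $U$ with the edges $E[A']\setminus E[A]$, each of weight one. Add a new rightmost vertex to each layer. Join each $u\in\partial A'$ to the new vertex of the other layer, with weight equal to the number of neighbours of $u$ outside $A'$. Two new edges cross exactly when their ends in $\partial A'$ lie in different layers. So the weighted cost equals the transition cost plus a known constant. The ordering requirements amount to $O(|U|)$ precedence constraints.

Lemma 3 therefore applies with $M=\Theta(\sqrt k\log^{1/4}k)$, and the shortest path is found in time
$$2^{O(w\log k+\sqrt k+M\sqrt{\log M})}=2^{O(\sqrt k\log^{3/4}k)}.\qquad∎$$

## 4. Three layers: proof of Theorem 2

**Lemma 4.** Every three-layer drawing with at most $k$ crossings has a chain of prefix sets from $\emptyset$ to $V$ that adds one vertex at a time and satisfies $|X(A)|\le4\sqrt k$ throughout.

*Proof.* We maintain the following invariant: for each ordered pair $(i,j)$ of adjacent layers, at most $\sqrt k$ edges join $(A\cap V_i)\setminus F(A)$ to $V_j\setminus A$.

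Say that $j$ *blocks* $i$ if more than $\sqrt k$ edges join $A\cap V_i$ to $V_j\setminus A$. Two layers cannot block each other, since every edge of one of the two edge sets would cross every edge of the other. A layer contained in $A$ blocks nothing.

Start at any unfinished layer and move to a blocking layer for as long as possible. The walk never turns back, so it ends at an unfinished, unblocked layer. Adding the next vertex of that layer preserves the invariant. ∎

In a drawing, order the branches of a vertex *from left to right* by their leftmost layer-2 vertices.

**Proposition 5.** In time $2^{O(\sqrt k\log k)}$ one can compute, for every vertex $v$, a list of sets of branches of $v$ with the following property. If $\mathrm{cr}(G)\le k$, then there is a sorted optimal drawing in which, for every $v$, every initial segment of the branches of $v$ is on the list of $v$.

Theorem 2 follows. Decode all descriptions from Lemma 2 with $|X(A)|\le4\sqrt k$, taking item 3 from the lists. Keep the sets with $|\partial A|\le4\sqrt k+3$, with all orders $\pi$. This gives $2^{O(\sqrt k\log k)}$ states. Allow the transitions that add one vertex. By Lemmas 1 and 4, a shortest path has cost $\mathrm{cr}(G)$ if $\mathrm{cr}(G)\le k$.

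The rest of this section proves Proposition 5. Assume $\mathrm{cr}(G)\le k$.

### 4.1 A canonical drawing

Only *hubs*, the vertices with at least two branches, need nontrivial lists.

All branches of hubs are pairwise disjoint. This is clear for hubs in the same layer. Suppose that a branch $C$ of a hub $v\in V_1$ shares a vertex $y$ with a branch $C'$ of $v'\in V_3$. Then $y\in V_2$, and $y$ has a neighbour in each branch, which forces $v'\in C$ and $v\in C'$. A second branch of $v$ would then lie inside $C'$. This is impossible, since it has a vertex in layer 3.

For a branch $C$ of $v$, call the edges from $v$ to $C$ its *stalks*, and the edges inside $C$ its *inner edges*. Let $a(C)\ge1$ and $b(C)\ge1$ be their respective numbers. The *slope* of $C$ is $\gamma(C)=b(C)/a(C)$. For each hub, fix a linear order $\prec$ of its branches in which the slope is nondecreasing.

A branch is *compact* in a drawing if its vertices are consecutive in both of its layers, and *loose* otherwise. Choose a drawing that lexicographically minimizes:

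1. the number of crossings;
2. the number of loose branches of hubs;
3. the number of pairs of branches of a common hub whose left-to-right order disagrees with $\prec$.

A twin of a vertex in a branch belongs to that branch. So sorting twins changes none of these numbers, and we may take the drawing to be sorted.

Fix a hub $v$, by symmetry in $V_1$. From now on, "branch" means a branch of $v$. For $y\in V_2$, define the following counts of edges $xy'$ with $x\in V_1$:
$$l(y)=\#\{xy':x<v,\ y'>y\},\qquad r(y)=\#\{xy':x>v,\ y'<y\}.$$
The counted edges have no end in any branch. Put $\alpha=l+r$ and $\phi=r-l$. A stalk $vy$ is crossed $\alpha(y)$ times. Since $l$ is nonincreasing and $r$ is nondecreasing, $\phi$ is nondecreasing and
$$|\phi(y)|\le\alpha(y),\qquad|\alpha(y)-\alpha(y')|\le|\phi(y)-\phi(y')|.\tag{2}$$

We use the following notation.

- $I(C)$ is the smallest real interval containing $\phi(C\cap V_2)$, and $\lambda(C)$ is its length.
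- $c(C)$ is the number of crossings between the stalks or inner edges of $C$ and all other edges. Thus $\sum_C c(C)\le2k$.
- For a set $S$ of branches, $\chi(S)$ is the number of crossings between edges of different members of $S$.
- If $C$ is compact, all its stalks cross the same number $\alpha(C)$ of edges, and all its inner edges cross the same $\beta(C)$ edges outside $C$. Thus $c(C)=a(C)\alpha(C)+b(C)\beta(C)$.

**Lemma 6.**

(a) If $C'$ is compact and $C\ne C'$, then $c(C)\le a(C)\alpha(C')+b(C)\beta(C')$. The inequality is strict if $C$ and $C'$ cross.

(b) If $C$ is loose, then $\lambda(C)\ge1$.

(c) For every set $S$ of branches, $\chi(S)\le\sum_{C\in S}a(C)\lambda(C)$.

(d) If $C\ne C'$ and the intervals $I(C)$ and $I(C')$ *overlap*, meaning that they share more than one point, then $C$ and $C'$ cross.

*Proof.* All moves below preserve the internal order of each branch.

(a) Move $C$ to just after $C'$ in both layers. Each stalk of $C$ now crosses $\alpha(C')$ edges. The outside edges crossed by an inner edge of $C$ are those that crossed the inner edges of $C'$ from outside, except for the edges of $C$ itself. Optimality gives the claim.

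(b) Suppose $\lambda(C)=0$. By (2), $\alpha$ is constant on $C\cap V_2$. Choose an inner edge $yz$ crossing the fewest outside edges, and gather the vertices of $C$ at the positions of $y$ and $z$. This does not increase the number of crossings. It makes $C$ compact and keeps every compact branch of every hub compact. This contradicts the choice of the drawing.

(c) Delete the members of $S$. For a gap $p$ in layer 2 and a gap $q$ in layer 3 of the remaining drawing, let $f(p,q)$ be the number of remaining edges that a segment from $p$ to $q$ would cross. Checking one edge at a time shows that
$$f(p,q)+f(p',q')\le f(p,q')+f(p',q)\qquad(p\le p',\ q\le q').$$
Hence the leftmost minimizer $q(p)$ of $f(p,\cdot)$ is nondecreasing in $p$.

For each $C\in S$, choose an inner edge $yz$ that crossed the fewest remaining edges, where $y\in V_2$. Let $p_C$ be the gap that contained $y$. Reinsert $C$ compactly into the gaps $p_C$ and $q(p_C)$. By monotonicity, the members of $S$ can be given the same order in both layers, so no two of them cross.

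No inner edge crosses more of the remaining edges than before. By (2), each stalk of $C$ gains at most $\lambda(C)$ crossings. Optimality gives (c).

(d) For some integer $t$, both branches meet both $\{\phi\le t\}$ and $\{\phi>t\}$. By connectivity, each branch has a layer-3 vertex with neighbours in both sets. The edge from the left one of these two vertices into $\{\phi>t\}$ crosses the edge from the right one into $\{\phi\le t\}$. ∎

### 4.2 Compact branches are almost sorted

**Lemma 7.** The sequence of compact branches in the order $\prec$ splits into $O(\sqrt k)$ consecutive runs, each of which appears from left to right in the drawing.

*Proof.* Let $C\prec C'$ be compact, with parameters $\alpha,\beta,\gamma$ and $\alpha',\beta',\gamma'$. Lemma 6(a), applied in both directions, gives
$$\gamma'(\beta'-\beta)\le\alpha-\alpha'\le\gamma(\beta'-\beta).\tag{3}$$
If $\gamma<\gamma'$, this forces $\beta'\le\beta$ and hence $\alpha\le\alpha'$.

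Suppose $\gamma=\gamma'$ or $\alpha=\alpha'$. Then both inequalities in (3) are equalities. So $C$ and $C'$ do not cross, and exchanging their places keeps the number of crossings and makes no branch loose. Exchanging an inverted pair reduces the number of inversions of a permutation. By the choice of the drawing, $C$ is therefore to the left of $C'$.

Consequently, if $C'$ is to the left of $C$, then $\gamma<\gamma'$ and $\alpha<\alpha'$.

List in order the pairs $(C_t,C'_t)$, for $t=1,\dots,d$, that are consecutive in the sequence and have $C'_t$ to the left of $C_t$. Then
$$\gamma(C'_t)\le\gamma(C_{t+1})<\gamma(C'_{t+1})\le\gamma(C_{t+2}),$$
so $\alpha(C_t)<\alpha(C'_t)\le\alpha(C_{t+2})$. Thus $\alpha(C_t)\ge\lfloor(t-1)/2\rfloor$. Since $\sum_t\alpha(C_t)\le2k$, we get $d=O(\sqrt k)$. ∎

### 4.3 Loose branches have a short description

Put $L=\lceil\log k\rceil+1$.

**Lemma 8.** At most two loose branches have $c(C)=0$. For every real $\tau\ge1$, at most $24L^2\tau$ loose branches have $c(C)\le\tau$.

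*Proof.* Let $d(C)$ be the distance from $0$ to $I(C)$. By (2), $a(C)d(C)\le c(C)\le k$.

The intervals of loose branches with $c(C)=0$ contain $0$. By Lemma 6(b,d), they have positive length and do not overlap. So there are at most two.

The *rank* of a loose branch is the least integer $\rho\ge0$ with $2^\rho\lambda(C)\ge d(C)$. There are at most $L$ ranks. Fix one, and let $S$ be the set of loose branches of that rank with $c(C)\le\tau$. Assume $S\neq\emptyset$. It suffices to show $|S|\le24L\tau$.

Consider members of $S$ whose intervals are pairwise nonoverlapping. At most two of these intervals contain $0$. On either side of $0$, at most $2^\rho$ of them have $2^j\le d(C)<2^{j+1}$, because each of those has length at least $2^{j-\rho}$. There are at most $L$ values of $j$. Hence the overlap graph of $S$ has independence number at most $2^{\rho+2}L$.

By Lemma 6(d), this graph has at most $\chi(S)$ edges. Turán's theorem gives
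$$|S|\le2^{\rho+2}L\left(1+\frac{2\chi(S)}{|S|}\right).$$

If $\rho=0$, use $2\chi(S)\le\tau|S|$ to get $|S|\le8L\tau$.

If $\rho\ge1$, minimality of the rank gives, for every $C\in S$,
$$1\le a(C)\lambda(C)<2^{1-\rho}a(C)d(C)\le2^{1-\rho}\tau.$$
Lemma 6(c) then gives $|S|\le2^{\rho+2}L\cdot3\cdot2^{1-\rho}\tau=24L\tau$. ∎

Group the branches into $O(\log^2n)$ *classes* according to $(\lfloor\log a(C)\rfloor,\lfloor\log b(C)\rfloor)$. The classes do not depend on the drawing. Let class $j$ have $n_j$ members, of which $x_j$ are loose, and put $x=\sum_jx_j$.

**Lemma 9.** $\displaystyle 2^x\prod_j\binom{n_j}{x_j}\le n^2\,2^{O(\sqrt k\log k)}$.

*Proof.* Put $\theta=\max(1,\sqrt k/L)$ and $D=26L^2$. By Lemma 8,
$$x\le24L^2\theta+2k/\theta\le D\theta.$$
Give every member of class $j$ the *price*
$$p_j=\min\Bigl(\theta,\ \max\bigl(1/n,\ \max_{C\text{ in class }j}c(C)\bigr)\Bigr).$$

If $C'$ is compact, Lemma 6(a) gives $c(C)\le2c(C')$ for all $C$ in its class. So the price of $C'$ is at most $2c(C')+1/n$. Each loose branch has price at most $\theta$. The total price of all branches is therefore at most
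$$K:=4k+1+D\theta^2=O(k).$$
Expanding the $x$-th power of the total price gives
$$\prod_j\binom{n_j}{x_j}p_j^{x_j}\le\frac{K^x}{x!}.\tag{4}$$

Now sort the loose branches by increasing price, and let $\tau$ be the $i$-th price.

- If $\tau=\theta$, then $i\le x\le D\tau$.
- If $1\le\tau<\theta$, the first $i$ branches have $c(C)\le\tau$, so $i\le D\tau$ by Lemma 8.
- If $\tau<1$, the first $i$ branches have $c(C)=0$. So $i\le2$, and $\tau\ge1/n\ge i/(Dn)$.

Hence $\prod_jp_j^{x_j}\ge x!/(n^2D^x)$. Together with (4), this gives
$$2^x\prod_j\binom{n_j}{x_j}\le n^2\frac{(2KD)^x}{(x!)^2}\le n^2e^{2\sqrt{2KD}}.$$
Finally, $\sqrt{KD}=O(\sqrt k\log k)$. ∎

*Proof of Proposition 5.* For each hub, go through all $2^{O(\log^3n)}$ vectors $(x_j)$, and keep those with $2^x\prod_j\binom{n_j}{x_j}\le n^2e^{2\sqrt{2KD}}$. For each of them, enumerate:

- a set $Y$ containing $x_j$ branches from each class $j$;
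- a subset $Y'\subseteq Y$;
- a union $J$ of $O(\sqrt k)$ intervals of the order $\prec$.

Output $Y'\cup(J\setminus Y)$. Since $n\le k^{O(1)}$, this takes time $2^{O(\sqrt k\log k)}$.

By Lemma 9, the true set of loose branches occurs as $Y$. An initial segment of the left-to-right order meets each run of Lemma 7 in an initial part. So its compact members have the form $J\setminus Y$, and every initial segment is output. ∎

## 5. Four layers: proof of Theorem 3

### 5.1 A selection problem

By Tovey's linear-size transformation [12], followed by removing pure literals and flipping variables, we may assume that every variable occurs once negatively and once or twice positively. Number the clauses $1,\dots,m$, where $m=O(s)$.

Build a word $W$ over $\{0,\dots,m\}$. For each variable, write the clause of its first positive occurrence, the clause of its negative occurrence, the clause of its second positive occurrence if there is one, and then $0$. Two occurrences conflict exactly when their letters are adjacent. So the formula is satisfiable if and only if one can select an occurrence in $W$ of each of $1,\dots,m$, with no two selected positions adjacent.

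Put $\ell=\lceil\log(m+1)\rceil+2$. To encode a letter $c$, write it with $\ell-2$ bits and add a $0$ at each end. Replace every $0$ by $01$ and every $1$ by $10$, and then add a $1$ at each end. The result $\langle c\rangle$ has length $2\ell+2$ and contains $\ell+2$ ones. It begins with $101$ and its reversal begins with $110$, so no codeword is the reversal of a codeword. Define
$$T=0^4\langle W_1\rangle0^4\langle W_2\rangle\cdots\langle W_{|W|}\rangle0^4,\qquad P_c=0^4\langle c\rangle0^4,\qquad\Lambda=|P_c|=2\ell+10.$$
Call the displayed factors $0^4\langle W_i\rangle0^4$ of $T$ *aligned*. They contain $\ell+2$ ones.

**Every other factor of $T$ of length $\Lambda$ contains at least $\ell+3$ ones.** Such a factor contains a separator $0^4$ and the two ones flanking it. If it also contains a whole codeword, we are done. Otherwise its remaining $2\ell+4$ symbols contain at least $\ell+1$ complete pairs $01$ or $10$.

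### 5.2 The graph

Put $N=|T|$, $t_i=1+T_i$, $\kappa=3\Lambda+\ell+2$, and $k=m\kappa=O(s\log s)$.

- **Frame.** Take $b_0,\dots,b_N\in V_3$ and $a_1,\dots,a_N\in V_1$. *Cup* $i$ consists of $t_i$ paths of length two from $a_i$ to $b_{i-1}$ and $t_i$ such paths from $a_i$ to $b_i$. All middle vertices are new.
- **Walls.** At each of $b_0$ and $b_N$, attach $2k+1$ leaves in $V_4$ and $2k+1$ pendant vertical paths down to $V_1$.
- **Combs.** For each clause $c$, take a *spine* $q_0p_1q_1\cdots p_\Lambda q_\Lambda$, a path with *pins* $p_j\in V_3$ and with $q_j\in V_2$. Give each $p_j$ a set of $2k+1$ leaves in $V_2$, and each $q_j$ a set of $2k+1$ leaves in $V_1$. Whenever the $j$-th symbol of $P_c$ is $0$, attach to $p_j$ a *leg*, a pendant vertical path down to $V_1$.
- **Top vertex.** Join one vertex $z\in V_4$ to $b_1$ and to the pin $p_1$ of every comb.

Each comb has $\Lambda-\ell-2$ legs, so $\kappa$ equals $2(\Lambda+\ell+2)$ plus the number of legs of a comb.

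### 5.3 A selection gives a drawing

Place $b_i$ at horizontal coordinate $i$ and $a_i$ at $i-\frac12$. Place the middle vertices of the left and right paths of cup $i$ near $i-\frac34$ and $i-\frac14$, respectively. Draw the walls without crossings at the two ends, with $z$ between them.

Suppose the occurrence selected for $c$ corresponds to the aligned factor $T_{o+1}\cdots T_{o+\Lambda}$. Place $p_j$ and its leaves near $o+j-\frac12$, and $q_j$ and its leaves near $o+j$. Draw a leg at $p_j$ straight down, ending just left of $a_{o+j}$. Nonadjacent positions of $W$ give disjoint coordinate ranges, so different combs do not cross.

Each of the two spine edges at $p_j$ crosses $t_{o+j}$ edges. A leg at $p_j$ crosses $t_{o+j}=1$ edge. There are no other crossings. Each comb therefore contributes $\kappa$ crossings, and the total is $k$.

### 5.4 A drawing gives a selection

Consider a drawing with at most $k$ crossings. At most $2k$ edges are crossed. So each spine vertex has an uncrossed edge to one of its $2k+1$ leaves, which we call its *spike*. Likewise, each of $b_0$ and $b_N$ lies on an uncrossed vertical wall path through all four layers.

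Assume $b_0<b_N$, reflecting the drawing if necessary. Deleting $b_0$ and its wall leaves a connected graph containing $b_N$, and symmetrically for $b_N$. Hence all pins lie between $b_0$ and $b_N$.

No pin lies strictly between two pins $p_j,p_{j+1}$ of a comb, since the path $p_jq_jp_{j+1}$ would cross its spike. Thus the pins of each comb are in monotone order, and **different combs span disjoint intervals of layer 3**.

Fix a comb. Renumber it so that $p_1<\dots<p_\Lambda$, reversing $P_c$ if necessary. Let $p'_j$ be the lower end of the spike at $p_j$. Since spikes are uncrossed, $p'_j<q_j<p'_{j+1}$ for $1\le j<\Lambda$.

*At most one pin of the comb lies between the ends $b_{i-1},b_i$ of a cup.* Otherwise the cup contains a path $b\,y\,a_i\,y'\,b'$ with $b<p_j<p_{j+1}<b'$. Then $y<p'_j<q_j<p'_{j+1}<y'$, so the path $y\,a_i\,y'$ crosses the spike at $q_j$.

Let $o$ be the last index with $b_o<p_1$, and let $o'$ be the first later index with $b_{o'}>p_\Lambda$. By the previous paragraph, $o'-o\ge\Lambda$.

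*Each cup $i$ with $o<i\le o'$ crosses the spine at least $2t_i$ times.* There are two cases.

- Some pin $p_j$ lies between the ends of the cup. The cup has $t_i$ edge-disjoint paths between its ends. Each crosses both vertical paths obtained by extending $p_jq_{j-1}$ and $p_jq_j$ with spikes. These crossings are on the spine edges, because spikes are uncrossed.
- Both ends lie between the same two pins $p_j,p_{j+1}$. Then $p_jq_jp_{j+1}$ crosses each of the $2t_i$ vertical paths of the cup.

So the spine crosses the frame at least
$$2\sum_{i=o+1}^{o'}t_i\ge2(\Lambda+\ell+2)$$
times. Equality requires that $o'=o+\Lambda$ and that $T_{o+1}\cdots T_{o'}$ is aligned. Each leg also crosses the frame, because the frame connects $b_0$ to $b_N$ within layers 1–3.

Every comb therefore has at least $\kappa$ crossings with the frame. Since $k=m\kappa$, equality holds everywhere. In particular, $p_j$ lies between the ends of cup $o+j$. A leg at $p_j$ crosses this cup at least $t_{o+j}$ times, so $T_{o+j}=0$ whenever $p_j$ has a leg.

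The aligned factor and the possibly reversed $P_c$ have equally many zeros, so they are equal. Hence there was no reversal, and the factor encodes an occurrence of $c$. Select this occurrence.

If two selected occurrences were adjacent in $W$, their factors would share four consecutive cups. A vertex $b_i$ common to two of these cups would lie in the intervals of both combs, which is impossible. So the selection is valid.

The statement for $h>4$ follows by adding layers containing one isolated vertex each. ∎

## 6. The square root is necessary: proof of Theorem 4

We reduce from Feedback Arc Set: order the vertices of a loopless digraph so that at most a given number of arcs point backwards. The textbook reductions from 3-SAT to Vertex Cover and from Vertex Cover to Feedback Arc Set [13, 14] have linear size. So we may start with a digraph on a vertex set $Y$, with $O(s)$ arcs and no isolated vertices. The main task is to force the order of one layer using only a near-linear number of edges.

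### 6.1 Vertex weights

We first allow positive integer vertex weights $w$. An edge weighs the product of the weights of its ends, and a crossing costs the product of the two edge weights.

To remove the weights, replace each vertex $u$ by a class of $w(u)$ twins. The number of edges becomes the total edge weight. The optimum changes only by an additive constant, for two reasons.

- If $u,u'$ are in one class and $v,v'$ are distinct neighbours of them, exactly one of the pairs $\{uv,u'v'\}$ and $\{uv',u'v\}$ crosses. So crossings that do not involve four different classes contribute a constant.
- We can move all members of a class next to the member whose edges cross the fewest edges not incident with the class. This does not increase the number of crossings and splits no consecutive class. So some optimal drawing has all classes consecutive.

For subsets $S,S'$ of an ordered weighted layer, put
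$$\omega(S,S')=\sum_{p\in S,\ q\in S'}w(p)w(q)\operatorname{sgn}(q-p),$$
where the sign compares positions. When one layer is fixed, the cost is a sum over pairs of vertices of the other layer. Placing $u$ before $u'$ is cheaper than the opposite by
$$w(u)\,w(u')\,\omega(N(u),N(u')).\tag{5}$$

### 6.2 Mirrored sets

For a partial function $f$ from $\{1,\dots,R\}$ to $\{0,1\}$, define the set of integers
$$S(f)=\{2e+f(e),\ -2e+f(e)\ :\ e\in\operatorname{dom}f\}.$$
With unit weights,
$$\omega(S(f),S(g))=2\sum_{e\in\operatorname{dom}f\cap\operatorname{dom}g}\bigl(g(e)-f(e)\bigr).\tag{6}$$
Indeed, take $e\in\operatorname{dom}f$ and $e'\in\operatorname{dom}g$. The two terms pairing a positive with a negative integer cancel. The other two terms cancel if $e\ne e'$, and each equals $g(e)-f(e)$ if $e=e'$. We use (6) twice.

*Encoding the digraph.* Number the arcs. Let $f_y(e)=0$ if $y$ is the tail of $e$, and $f_y(e)=1$ if $y$ is its head. The sets $S(f_y)$ partition a set $X=\{x_1<\dots<x_\nu\}$ with $4\le\nu=O(s)$. Join each $y\in Y$ to $S(f_y)$. By (5) and (6), if $X$ is in its natural order, the number of crossings among these edges is a constant plus twice the number of backward arcs in the order of $Y$.

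*Encoding the order of $X$.* Write each $i\le\nu$ with $\ell=\lceil\log(\nu+1)\rceil$ bits. Let $i_t$ be its $t$-th most significant bit, and let $i_{<t}$ be the number formed by the earlier bits. Consider the triples $(t,p,\varrho)$ where $1\le t\le\ell$, $p$ is one of the first $\ell^2$ primes, and $0\le\varrho<p$. Number them $1,\dots,R$, where $R=\ell^{O(1)}$. Define
$$g_i(t,\ p,\ i_{<t}\bmod p)=i_t,\qquad S_i=S(g_i).$$
Every $S_i$ has the same size $\sigma=2\ell^3$.

Let $i<j$ first differ in bit $t^*$, and consider the sum in (6). Each $t<t^*$ contributes $0$, and $t^*$ contributes $\ell^2$. For $t>t^*$, the nonzero difference $j_{<t}-i_{<t}$ has at most $\ell-1$ prime divisors, so $t$ contributes at least $-(\ell-1)$. Hence
$$\omega(S_i,S_j)\ge2\qquad(i<j).\tag{7}$$

### 6.3 The graph

Layer 2 contains $Y$ and *anchors* $A_0,\dots,A_r$. Identify $A_2,\dots,A_r$, in order, with the integers in $[-2R,2R+1]$. Layer 1 contains $X$ and vertices $Z_1,\dots,Z_r$. The edges are:

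- the edges between $X$ and $Y$ defined above;
- edges from each $x_i$ to $A_0$ and to the anchors in $S_i$;
- the *skeleton* path $A_0Z_1A_1\cdots Z_rA_r$.

Give $A_0$ and $A_1$ weight $D=3\sigma$. Give each $Z_j$ weight $H=3rDB$, where $B=\nu(D+\sigma+1)$. All other vertices have weight one. The edges outside the skeleton have total weight $B$, and the skeleton has total weight at most $2rDH$. So the total edge weight is $s\log^{O(1)}s$.

Call a drawing *intended* if layer 1 reads $x_1,\dots,x_\nu,Z_1,\dots,Z_r$, and layer 2 reads $Y$ in some order followed by $A_0,\dots,A_r$. We show that every optimal drawing is intended, up to reflection.

1. An intended drawing costs at most $B^2+2rDHB<H^2$. So in an optimal drawing no two skeleton edges cross. The skeleton is a path, so up to reflection $A_0<\dots<A_r$ and $Z_1<\dots<Z_r$.

2. For $x\in X$ we have $\omega(N(x),N(Z_1))\ge D^2-2D(\sigma+1)>0$. For $j\ge2$,
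$$\omega(N(x),N(Z_j))\ge(D-\sigma-1)\bigl(w(A_{j-1})+w(A_j)\bigr)>0.$$
So $X$ precedes all $Z_j$. Otherwise, by (5), moving $X$ to the front while keeping its internal order would reduce the cost.

3. Each anchor has a neighbour of weight $H$ to the right of $X$, and at most $\nu$ neighbours in $X$. So for $y\in Y$,
$$\omega(N(y),N(A_j))\ge|N(y)|\,(H-\nu)>0.$$
As in step 2, $Y$ precedes all anchors.

4. Let $i<j$. In $\omega(N(x_i),N(x_j))$, the terms between different ones of the three groups $Y$, $\{A_0\}$ and $\{A_2,\dots,A_r\}$ cancel. This is because the groups occupy disjoint intervals and the two neighbourhoods have equal weight in each group. The two neighbours in $Y$ contribute at least $-1$. By (7), the total is positive. So $X$ is in its natural order.

In an intended drawing, only the crossings among the edges between $X$ and $Y$ depend on the order of $Y$. After the weights are removed, the minimum number of crossings is therefore a constant plus twice the size of a minimum feedback arc set. The constant can be computed by evaluating one intended drawing.

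The resulting graph has $s\log^{O(1)}s$ edges, so the budget satisfies $k\le s^2\log^{O(1)}s$. An algorithm with running time $2^{O(k^{1/2-\varepsilon})}n^{O(1)}$ would thus contradict SH. Adding layers with one isolated vertex each extends the result to every $h\ge2$. ∎
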